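\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Ri}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\jbf}{\mathbf{j}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\rt}{\varnothing}

\begin{document}

\title{A short proof of the higher-level\\ characterization of endogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
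Mach, Sturm, and Swart proved that a recursive tree process is endogenous if
and only if the two extremal solutions of a higher-level recursive
distributional equation agree, and that in this case the common solution
attracts every initial law with the right mean. Their proof uses the convex
order, Strassen's theorem, and compactness. We replace these tools by one
application of Fubini's theorem: in a natural coupling, the expected distance
from a higher-level iterate to the point mass at the state of the root is the
same for all initial laws with the right mean. We keep the original
generality, and also recover the extremality of the two solutions and the
equivalence of endogeny and bivariate uniqueness.
\end{abstract}

\tableofcontents

\section{Recursive distributional equations}

For a Polish space $S$, we write $\Pc(S)$ for the Polish space of Borel
probability measures on $S$, and $\Rightarrow$ for weak convergence. We put
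$\langle\alpha,f\rangle:=\int f\,\di\alpha$. The \emph{mean} of a random
probability measure $\eta$ is the measure $\E[\eta]:B\mapsto\E[\eta(B)]$. If
$I$ is countable and $g:S^I\to S$ is measurable, we set
\begin{equation}\label{chg}
\check g\big((\alpha_i)_{i\in I}\big)
:=\Big(\bigotimes_{i\in I}\alpha_i\Big)\circ g^{-1}
\qquad\big(\alpha_i\in\Pc(S)\big).
\end{equation}
This is the law of the output of $g$ when the inputs are independent with laws
$\alpha_i$. By a monotone class argument, $\check g$ is measurable, jointly
with any parameter on which $g$ depends in a jointly measurable way.

Throughout, $S$ and $\Omega$ are Polish spaces, $r$ is a probability measure
on $\Omega$, the set $A$ is either $\{1,\ldots,k\}$ or $\{1,2,\ldots\}$, and
$(\om,x)\mapsto\gamma[\om](x)$ is a measurable map from $\Omega\times S^A$ to
$S$. No continuity is assumed. These data determine a map
$T:\Pc(S)\to\Pc(S)$ by
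\begin{equation}\label{Tdef}
T(\mu):=\mbox{the law of }\gamma[\om]\big((X_i)_{i\in A}\big),
\end{equation}
where $\om$ has law $r$, each $X_i$ has law $\mu$, and all are independent.
The associated \emph{recursive distributional equation} (RDE) is
\begin{equation}\label{RDE}
T(\mu)=\mu.
\end{equation}
Many examples are surveyed by Aldous and Bandyopadhyay \cite{AB05}. There, and
in the paper \cite{MSS18} of Mach, Sturm, and Swart, the number of arguments
of $\gamma[\om]$ depends on $\om$ and may be zero or infinite. Adding dummy
arguments reduces that setting to ours without changing any of the objects
studied below.

\section{Recursive tree processes}

Let $\T:=\bigcup_{t\geq0}A^t$ be the tree of finite words over $A$. Its root
is the empty word $\rt$, the children of $\ibf$ are the words $\ibf j$ with
$j\in A$, and $|\ibf|$ is the length of $\ibf$. Given a solution $\mu$ of
(\ref{RDE}), Kolmogorov's extension theorem provides random variables
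$(\om_\ibf,X_\ibf)_{\ibf\in\T}$, unique in law, such that
\begin{equation}\label{RTP}
\begin{array}{rl}
{\rm(i)}&\mbox{the $\om_\ibf$ are i.i.d.\ with law $r$,}\\[3pt]
{\rm(ii)}&\mbox{for $t\geq1$, the $(X_\ibf)_{|\ibf|=t}$ are i.i.d.\ with law
$\mu$ and independent of $\Fi_t$,}\\[3pt]
{\rm(iii)}&X_\ibf=\gamma[\om_\ibf]\big((X_{\ibf j})_{j\in A}\big)
\mbox{ for all }\ibf\in\T.
\end{array}
\end{equation}
Here $\Fi_t:=\sigma(\om_\ibf:|\ibf|<t)$, a notation that we also use for
$t=\infty$. This collection is the \emph{recursive tree process} (RTP) of
$\mu$. It is \emph{endogenous} \cite[Def.~7]{AB05} if $X_\rt$ is
$\Fi_\infty$-measurable, as usual up to null sets.

Given values $x=(x_\ibf)_{|\ibf|=t}$ at level $t$, we can compute towards the
root by
\begin{equation}\label{rec}
x_\ibf:=\gamma[\om_\ibf]\big((x_{\ibf j})_{j\in A}\big)\qquad(|\ibf|<t).
\end{equation}
Borrowing notation from \cite{MSS20}, we call the result $G_t(x):=x_\rt$. The
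random map $G_t$ depends only on $(\om_\ibf)_{|\ibf|<t}$, and
$X_\rt=G_t\big((X_\ibf)_{|\ibf|=t}\big)$. If the values at one level are
i.i.d.\ with law $\alpha$ and independent of the $\om_\ibf$ nearer to the
root, then the same holds one level nearer to the root with $T(\alpha)$ in
place of $\alpha$. By induction,
\begin{equation}\label{iter}
\begin{array}{l}
\mbox{if the inputs of (\ref{rec}) are i.i.d.\ with law $\alpha$ and
independent of $\Fi_t$,}\\
\mbox{then the value at the root has law $T^t(\alpha)$.}
\end{array}
\end{equation}

\section{The n-variate equation}

For $1\leq n\leq\infty$, let $\gamma^{(n)}[\om]:(S^n)^A\to S^n$ act as
$\gamma[\om]$ in each of the $n$ coordinates. Replacing $(S,\gamma)$ by
$(S^n,\gamma^{(n)})$ in (\ref{Tdef}) yields the \emph{$n$-variate map}
$T^{(n)}$. We write $\Pc(S^n)_\mu$ for the set of laws on $S^n$ under which
each coordinate has law $\mu$, and $\ov\mu^{(n)}$ for the one under which,
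moreover, all coordinates are equal.

The next result is \cite[Thm~1]{MSS18}.\footnote{Statement numbers in
\cite{MSS18} refer to the arXiv version.} It goes back to
\cite[Thm~11]{AB05}, where endogeny is deduced from bivariate uniqueness under
a continuity assumption on $T^{(2)}$. We prove it in Section~\ref{S:rest}.

\begin{theorem}[Bivariate uniqueness]\label{T:bivar}
For each solution $\mu$ of (\ref{RDE}), the following are equivalent.
\begin{enumerate}
\item The RTP of $\mu$ is endogenous.
\item The only symmetric fixed point of $T^{(2)}$ in $\Pc(S^2)_\mu$ is
$\ov\mu^{(2)}$.
\item For all $1\leq n\leq\infty$ and $\nu\in\Pc(S^n)_\mu$, one has
$(T^{(n)})^t(\nu)\Rightarrow\ov\mu^{(n)}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\section{The higher-level equation}

Let $\check\gamma[\om]:\Pc(S)^A\to\Pc(S)$ be obtained from $\gamma[\om]$ by
(\ref{chg}). Replacing $(S,\gamma)$ by $(\Pc(S),\check\gamma)$ in (\ref{Tdef})
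yields the \emph{higher-level map} $\check T$ of \cite{MSS18}, which acts on
laws of random probability measures. The equation $\check T(\rho)=\rho$ is the
\emph{higher-level RDE}.

Let $\mu$ solve (\ref{RDE}), and let $\Pc(\Pc(S))_\mu$ be the set of laws of
random probability measures with mean $\mu$. Define
\begin{equation}\label{mudef}
\un\mu:=\lim_{t\to\infty}\check T^t(\delta_\mu)
\qquad\mbox{and}\qquad
\ov\mu:=\mbox{the law of }\delta_{X_\rt}.
\end{equation}
The existence of this weak limit is part of Theorem~\ref{T:main} below.

The notation is explained by the \emph{convex order}. We write
$\rho_1\leq_{\rm cv}\rho_2$ if $\int\phi\,\di\rho_1\leq\int\phi\,\di\rho_2$
for all bounded continuous convex $\phi:\Pc(S)\to\mathbb{R}$. The definition
in \cite[Thm~13~(i)]{MSS18} uses continuous convex functions on $\Pc(\ov S)$,
for a metrizable compactification $\ov S$ of $S$. Their restrictions to
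$\Pc(S)$ are among our test functions, so the inequalities below also hold in
that sense. The following statement comes from \cite[Prop.~3]{MSS18}.

\begin{proposition}[Extremal solutions]\label{P:extr}
The measures $\un\mu$ and $\ov\mu$ are fixed points of $\check T$ in
$\Pc(\Pc(S))_\mu$, and every fixed point $\rho$ in this set satisfies
$\un\mu\leq_{\rm cv}\rho\leq_{\rm cv}\ov\mu$.
\end{proposition}

Our purpose is to give a short proof of the main result of Mach, Sturm, and
Swart \cite[Thm~5]{MSS18}, which reads as follows.

\begin{theorem}[Higher-level characterization]\label{T:main}
For each solution $\mu$ of (\ref{RDE}), the limit $\un\mu$ in (\ref{mudef})
exists, and the following are equivalent.
\begin{enumerate}
\item The RTP of $\mu$ is endogenous.
\item $\un\mu=\ov\mu$.
\item For all $\rho\in\Pc(\Pc(S))_\mu$, one has
$\check T^t(\rho)\Rightarrow\ov\mu$ as $t\to\infty$.
\end{enumerate}
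\end{theorem}

In \cite{MSS18}, statement (iii) is obtained by trapping $\check T^t(\rho)$
between $\check T^t(\delta_\mu)$ and $\ov\mu$ in the convex order. We observe
instead that $\check G_t$ is affine in each argument, and that the distance of
a measure to a given point mass is affine too. The expected distance to
$\delta_{X_\rt}$ therefore depends on $\rho$ only through its mean; see
(\ref{key}). Section~\ref{S:main} contains the whole proof and does not use
Proposition~\ref{P:extr}. Appendix~\ref{A:comp} says which ingredients come
from earlier work.

\section{Proof of the main theorem}\label{S:main}

We use two textbook facts about weak convergence on a separable metric space.
First, there is a countable set $\Di$ of bounded continuous functions such
that $\alpha_n\Rightarrow\alpha$ whenever
$\langle\alpha_n,f\rangle\to\langle\alpha,f\rangle$ for all $f\in\Di$
\cite[Section~II.6]{Par67}. Second, fix a metric $d\leq1$ for the topology of
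$S$. Then the Kantorovich distance
\[
W(\alpha,\beta):=\sup\big\{\langle\alpha,f\rangle-\langle\beta,f\rangle:
f\mbox{ is 1-Lipschitz}\big\}\leq1
\]
metrizes weak convergence, being equivalent to the bounded Lipschitz metric of
\cite[Thm~11.3.3]{Dud02}. For $\beta=\delta_x$ the supremum is attained at
$f=d(x,\,\cdot\,)$, so
\begin{equation}\label{affine}
W(\alpha,\delta_x)=\int\alpha(\di y)\,d(x,y).
\end{equation}

\begin{lemma}[Averaging]\label{L:av}
Let $I$ be countable, let $g:S^I\to S$ be measurable, and let
$(\eta_i)_{i\in I}$ be independent random probability measures on $S$. Then
\[
\E\big[\check g\big((\eta_i)_{i\in I}\big)\big]
=\check g\big((\E[\eta_i])_{i\in I}\big).
\]
\end{lemma}

\begin{proof}
By independence, $\E[\bigotimes_i\eta_i]$ and $\bigotimes_i\E[\eta_i]$ agree
on finite-dimensional rectangles, so they are equal. Take images under $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
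Write $X:=X_\rt$ and $\xi_t:=\P[X\in\,\cdot\,|\,\Fi_t]$ for
$1\leq t\leq\infty$. By (\ref{RTP})~(ii),
\begin{equation}\label{xit}
\xi_t=\check G_t(\mu,\mu,\ldots)\quad\mbox{a.s.}\qquad(t<\infty).
\end{equation}
Given $\rho\in\Pc(\Pc(S))_\mu$, let $(\eta_\ibf)_{\ibf\in\T}$ be i.i.d.\ with
law $\rho$ and independent of the $\sigma$-field $\Ri$ generated by the whole
RTP. Set
\[
\zeta_t:=\check G_t\big((\eta_\ibf)_{|\ibf|=t}\big).
\]

\emph{The law of $\zeta_t$.} Fix the $\om_\ibf$ and run (\ref{rec}) with
independent inputs. The values at the children of a vertex use disjoint sets
of inputs, so they are independent. Hence the laws of the values obey
(\ref{rec}) with $\check\gamma$ in place of $\gamma$. In other words, the
recursion with $\check\gamma$ computes $\check G_t$. By (\ref{iter}), applied
to $(\Pc(S),\check\gamma)$, the law of $\zeta_t$ is $\check T^t(\rho)$.

In particular, $\xi_t$ has law $\check T^t(\delta_\mu)$. Martingale
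convergence, applied to $f(X)$ for each $f\in\Di$, gives
$\xi_t\Rightarrow\xi_\infty$ a.s. Thus $\un\mu$ exists and is the law of
$\xi_\infty$.

\medskip
\emph{The distance from $\zeta_t$ to $\delta_X$.} Fix the RTP and integrate
over the $\eta_\ibf$. Lemma~\ref{L:av} and (\ref{xit}) give
\begin{equation}\label{mean}
\E[\zeta_t\,|\,\Ri]=\xi_t\quad\mbox{a.s.}
\end{equation}
Since $X$ is $\Ri$-measurable, (\ref{affine}) turns this into
\begin{equation}\label{key}
\E\big[W(\zeta_t,\delta_X)\big]=\E\big[W(\xi_t,\delta_X)\big]=:\eps_t,
\end{equation}
where the right-hand side does not depend on $\rho$. By bounded convergence,
$\eps_t\to\eps_\infty:=\E[W(\xi_\infty,\delta_X)]$. Using (\ref{affine}) again
and conditioning on $\Fi_t$, we also have
\begin{equation}\label{double}
\eps_t=\E\Big[\iint\xi_t(\di x)\,\xi_t(\di y)\,d(x,y)\Big]
\qquad(1\leq t\leq\infty).
\end{equation}

\emph{The equivalences.} The variable $X$ is $\Fi_\infty$-measurable up to
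null sets precisely when $\xi_\infty=\delta_X$ a.s. So (i) says that
$\eps_\infty=0$. In that case, (\ref{key}) shows that $\zeta_t\to\delta_X$ in
probability, hence in law, which is (iii). The case $\rho=\delta_\mu$ of (iii)
is (ii). Finally, (ii) implies that $\xi_\infty$ is a.s.\ a point mass, so
$\eps_\infty=0$ by (\ref{double}), which is (i).
\end{proof}

\section{Remaining proofs}\label{S:rest}

We now derive Proposition~\ref{P:extr} and Theorem~\ref{T:bivar} by the same
method, keeping the notation of Section~\ref{S:main}.

\begin{proof}[Proof of Proposition~\ref{P:extr}]
Both $\xi_\infty$ and $\delta_X$ have mean $\mu$. The identity
$\delta_X=\check\gamma[\om_\rt]\big((\delta_{X_i})_{i\in A}\big)$ shows that
$\check T(\ov\mu)=\ov\mu$.

For $i\in A$, the collection $(\om_{i\jbf},X_{i\jbf})_{\jbf\in\T}$ again
satisfies (\ref{RTP}). Let $\xi^i_t$ be its analogue of $\xi_t$. Then
$\xi^i_\infty$ has law $\un\mu$ and is a function of
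$(\om_{i\jbf})_{\jbf\in\T}$. These families are independent of each other and
of $\om_\rt$, so
$\chi:=\check\gamma[\om_\rt]\big((\xi^i_\infty)_{i\in A}\big)$ has law
$\check T(\un\mu)$. When we fix $(\om_\jbf)_{|\jbf|\leq t}$, the
$\xi^i_\infty$ remain independent, and by the tower property their means
become $\xi^i_t$. Lemma~\ref{L:av} yields
\[
\E[\chi\,|\,\Fi_{t+1}]
=\check\gamma[\om_\rt]\big((\xi^i_t)_{i\in A}\big)=\xi_{t+1}\quad\mbox{a.s.},
\]
where the last step uses (\ref{xit}) and the recursion for $\check G_{t+1}$.
As $\chi$ is $\Fi_\infty$-measurable, testing against $f\in\Di$ and letting
$t\to\infty$ gives $\chi=\xi_\infty$, that is,
\begin{equation}\label{xirec}
\xi_\infty=\check\gamma[\om_\rt]\big((\xi^i_\infty)_{i\in A}\big)
\quad\mbox{a.s.}
\end{equation}
Hence $\check T(\un\mu)=\un\mu$.

Let $\phi$ be bounded, continuous, and convex on $\Pc(S)$. Every random
probability measure $\eta$ satisfies Jensen's inequality
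$\phi(\E[\eta])\leq\E[\phi(\eta)]$. Indeed, the average $a_n$ of $n$
independent copies of $\eta$ has $\E[\phi(a_n)]\leq\E[\phi(\eta)]$, and
$a_n\Rightarrow\E[\eta]$ a.s.\ by the law of large numbers applied to each
$f\in\Di$. If $\rho\in\Pc(\Pc(S))_\mu$ is a fixed point, then each $\zeta_t$
has law $\rho$, so by (\ref{mean})
\[
\int\phi\,\di\rho=\E[\phi(\zeta_t)]\geq\E[\phi(\xi_t)]
\underset{t\to\infty}{\longrightarrow}\int\phi\,\di\un\mu.
\]
Jensen's inequality also gives
$\phi(\alpha)\leq\int\alpha(\di x)\,\phi(\delta_x)$. Integrating this against
$\rho(\di\alpha)$, we get $\int\phi\,\di\rho\leq\int\phi\,\di\ov\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bivar}]
Assume (i). Let $(Y_\ibf)_{\ibf\in\T}$ be i.i.d.\ with law
$\nu\in\Pc(S^n)_\mu$ and independent of the RTP. Denote coordinates by an
upper index and put $Z^m_t:=G_t\big((Y^m_\ibf)_{|\ibf|=t}\big)$. By
(\ref{iter}), applied to $(S^n,\gamma^{(n)})$, the vector $(Z^m_t)_m$ has law
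$(T^{(n)})^t(\nu)$. For the choice $\eta_\ibf=\delta_{Y^m_\ibf}$, formula
(\ref{key}) reads $\E[d(Z^m_t,X)]=\eps_t$, which tends to zero. So each
coordinate tends to $X$ in probability. This implies convergence in
probability in the product topology, also for $n=\infty$, and (iii) follows.

Clearly $\ov\mu^{(2)}$ is a symmetric fixed point of $T^{(2)}$, and (iii)
excludes any other in $\Pc(S^2)_\mu$. Thus (iii) implies (ii).

Assume (ii). The measure $\nu:=\E[\xi_\infty\otimes\xi_\infty]$ is symmetric
with marginals $\mu$. By (\ref{xirec}), $\xi_\infty\otimes\xi_\infty$ is the
image of $\bigotimes_{i\in A}(\xi^i_\infty\otimes\xi^i_\infty)$ under
$\gamma^{(2)}[\om_\rt]$. The factors $\xi^i_\infty\otimes\xi^i_\infty$ have
mean $\nu$ and are independent of each other and of $\om_\rt$. Applying
Lemma~\ref{L:av} on $S^2$ with $\om_\rt$ fixed, and then integrating over
$\om_\rt$, we find $\nu=T^{(2)}(\nu)$. So $\nu=\ov\mu^{(2)}$, and
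(\ref{double}) gives $\eps_\infty=\langle\nu,d\rangle=0$, which is (i).
\end{proof}

Formula (\ref{key}) also determines the worst-case speed of convergence in
Theorem~\ref{T:main}~(iii) up to a factor two. Let $\check W$ be the
Kantorovich distance on $\Pc(\Pc(S))$ built from the metric $W$.

\begin{proposition}[Speed of convergence]
For each solution $\mu$ of (\ref{RDE}) and each $t\geq1$,
\[
\tfrac12\eps_t\leq\sup_{\rho\in\Pc(\Pc(S))_\mu}
\check W\big(\check T^t(\rho),\ov\mu\big)\leq\eps_t.
\]
\end{proposition}

\begin{proof}
The upper bound follows from (\ref{key}), since $\zeta_t$ and $\delta_X$ have
laws $\check T^t(\rho)$ and $\ov\mu$. The function
$\psi(\alpha):=\langle\alpha\otimes\alpha,d\rangle$ vanishes on point masses,
and
\[
\psi(\alpha)-\psi(\beta)
=\int(\alpha-\beta)(\di x)\int(\alpha+\beta)(\di y)\,d(x,y)
\leq2W(\alpha,\beta).
\]
By (\ref{double}), therefore,
$\eps_t=\E[\psi(\xi_t)]-\E[\psi(\delta_X)]
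\leq2\check W(\check T^t(\delta_\mu),\ov\mu)$.
\end{proof}

\appendix

\section{Comparison with earlier proofs}\label{A:comp}

The only earlier proof of Theorem~\ref{T:main} that we know of is the one in
\cite{MSS18}; a continuous-time version of the theory is developed in
\cite{MSS20}. From \cite{MSS18} we have kept the identification of $\un\mu$
with the law of $\xi_\infty$ by martingale convergence, and with it the reason
why (i) and (ii) are equivalent. Formula (\ref{xirec}) is part of
\cite[Prop.~4]{MSS18}.

The simplification concerns the passage to (iii), for which \cite{MSS18}
develops the theory of the convex order. That argument needs $\check T$ to be
monotone, $\delta_\mu$ and $\ov\mu$ to be extremal, $\Pc(\Pc(S))_\mu$ to be
compact, and the order to be closed and antisymmetric. These facts are
established in Section~6 and Appendix~A of \cite{MSS18}, using a
compactification of $S$, the dual representation of convex functions,
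Strassen's theorem on dilations \cite{Str65}, and second moment measures. In
our proof, Lemma~\ref{L:av} and formula (\ref{affine}) replace all of these
steps. The monotonicity of $\check T$ and the description of the convex order
by conditional laws are of interest in their own right, but we neither use nor
reprove them.

The device of running the recursion with the same $\om_\ibf$ and fresh
boundary values is due to Aldous and Bandyopadhyay \cite[proof of
Thm~11]{AB05}, and it reappears in \cite[Lemma~6]{MSS18}. It corresponds to
the case where our $\eta_\ibf$ are point masses, and $\eps_t$ is a metric
version of the conditional variance in \cite[(14)--(15)]{AB05}. What we add is
that arbitrary random measures with mean $\mu$ can serve as boundary values
without changing the expected distance. Kantorovich distances between
conditional laws are a familiar tool in Vershik's theory of filtrations; see
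\cite{Ver17}.

Finally, the fixed point $\E[\xi_\infty\otimes\xi_\infty]$ in our proof of
Theorem~\ref{T:bivar} is the one used in \cite{MSS18}. As reported in
Appendix~B of that paper, it also underlies an earlier unpublished proof
adapted from Brossard and Leuridan \cite{BL07}. We claim no new idea for that
implication.

\end{document}
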